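\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\mt}{\tilde\mu}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\PT}{\mathrm{PT}}

\begin{document}

\begin{center}
{\Large\it Conformal Invariance of Tensor Boson Tree Amplitudes\\[2mm] Beyond the MHV Sector}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}

\centerline{\bf Abstract}
\medskip
\noindent
The MHV amplitudes of tensor gauge bosons are known to be conformally invariant. We solve the conformal Ward identities for any number of massless particles of arbitrary helicities, in the class of rational color-ordered amplitudes which obey the Kleiss-Kuijf and BCJ relations. Every solution is an integral of twistor string type over rational curves, whose degree is fixed by the total helicity, and we determine all solutions without spurious poles. This gives conformally invariant amplitudes for any number of tensor boson pairs in every N$^{k-2}$MHV sector. In this class they are uniquely determined by the orders of their collinear poles. They reproduce the known MHV amplitudes and splitting functions and factorize in the gluon exchange channels.

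\section{\it Introduction}

In generalized Yang-Mills theory gluons interact with charged massless bosons of arbitrary spin through vertices with a dimensionless coupling \cite{Sav}. Georgiou and Savvidy \cite{GS} used the BCFW recursion \cite{BCFW} to find the MHV amplitude with one pair of these tensor bosons. Antoniadis and Savvidy \cite{AS} extended it to two pairs:
\be\label{mhv}
M_n=\frac{\ang{ij}^4}{\prod_{a=1}^n\ang{a\,a+1}}
\left(\frac{\ang{ij}}{\ang{il}}\right)^{2s-2}
\left(\frac{\ang{ij}}{\ang{l'j}}\right)^{2s'-2}.
\ee
Here $j,l$ have helicities $-s,+s$, the particles $i,l'$ have helicities $-s',+s'$, and the rest are positive helicity gluons. We omit the coupling constant throughout. It was shown in \cite{AS} that (\ref{mhv}) is conformally invariant. The proof uses the holomorphy of (\ref{mhv}), and the question for the other tree amplitudes was left open.

Kirschner and Savvidy later derived the tensor splitting amplitudes from four- and five-point Yangian invariants \cite{KS}. Individual on-shell diagrams are known to keep their symmetry when the helicities are deformed \cite{FLMPS}, but that construction gives no rule for assembling them into non-MHV amplitudes. A common Yangian invariant deformation of the BCFW terms fails to exist already for the seven-point NMHV amplitude \cite{BBR}. The all-multiplicity amplitudes of the chiral theory of Adamo and Tran \cite{AT} are again of MHV type.

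We start from another property of (\ref{mhv}). Its form factor does not depend on the color ordering, so it obeys the Kleiss-Kuijf and Bern-Carrasco-Johansson (BCJ) relations \cite{KK,BCJ}, as do all gluon tree amplitudes. We call a set of color-ordered amplitudes {\it admissible} if they are rational functions of the spinors, have definite helicities $h_a\in\frac12\mathbb Z$ and obey these relations. A pole is {\it spurious} if it does not lie at the zero of an invariant $s_S=(\sum_{a\in S}p_a)^2$ with $2\le|S|\le n-2$. We shall prove three statements.

\medskip
\noindent (A) {\it A nonzero admissible amplitude with $n\ge4$ is conformally invariant if and only if
\be\label{sumrule}
h_1+\dots+h_n=n-2k,\qquad k\in\{2,\dots,n-2\},
\ee
and it equals the integral (\ref{MF}) over curves of degree $k-1$, with a rational integrand $F=f(\sigma)\prod_a t_a^{2-2h_a}$ which does not depend on the momenta.}

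\medskip
\noindent (B) {\it It has no spurious poles if and only if $f$ is a Laurent polynomial in the differences $\sigma_{ab}=\sigma_a-\sigma_b$.}

\medskip
\noindent (C) {\it Take any number of gluons and tensor pairs, with $n\ge5$ particles in all, of which $k$ have negative helicity, $2\le k\le n-2$. Up to normalization there is exactly one admissible conformally invariant amplitude without spurious poles whose collinear poles obey the bounds (\ref{bounds}), which are those of (\ref{mhv}) and its parity conjugate.}

\medskip
\noindent The amplitude in (C) is
\be\label{main}
M_n=\sum_r M_n^{YM,\,r}\prod_{{\rm pairs}\ (j^{-s},\,l^{+s})}
\Bigg(\frac{t_j}{t_l}\prod_{i\in N,\ i\ne j}\frac{\sigma_{ji}}{\sigma_{li}}\Bigg)^{2s-2}_{r},
\ee
where $N$ is the set of negative helicity particles and $r$ labels the solutions of the scattering equations. The term $M_n^{YM,\,r}$ is the contribution of the solution $r$ to the gluon amplitude with the same signs of helicities. Each pair may have its own spin.

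For gluons the integral over curves is the formula of Witten and of Roiban, Spradlin and Volovich (RSV) \cite{W,RSV}. Its conformal invariance is well known, and Cachazo showed that it obeys the BCJ relations \cite{Cach}. The ``if'' part of (A) uses the same mechanism. The closest precedent for (\ref{main}) is the formula of He and Zhang for a quark pair \cite{HZ}, to which it reduces at $s=1/2$. To our knowledge the ``only if'' parts of (A) and (B), and the statement (C), are new. They show that the twistor string form is forced by conformal symmetry and the amplitude relations, for all spins.

As in \cite{AS}, invariance is understood at generic momenta, away from the collinear anomaly \cite{CSW}. Admissibility is an assumption: we work on shell and do not derive it from the Lagrangian of \cite{Sav}.

\section{\it Helicity Amplitudes and Scattering Equations}

Let $p_a=\lambda_a\lt_a$ and $P=\sum_ap_a$. For $n\ge4$ the equation $P=0$ defines an irreducible variety $X$ of dimension $4n-4$. We write $\hat M_\pi=\delta^4(P)M_\pi$ for the amplitude with cyclic ordering $\pi$. It acquires the factor $\tau^{-2h_a}$ under the little group scaling $\lambda_a\to\tau\lambda_a$, $\lt_a\to\lt_a/\tau$. The conformal algebra is generated by $P$ and
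\be
K_{\alpha\da}=\sum_a\frac{\partial^2}{\partial\lambda_a^\alpha\,\partial\lt_a^\da},
\ee
whose commutators give the dilatation and Lorentz generators \cite{W}. Conformal invariance therefore means $K\hat M_\pi=0$ for all $\pi$.

The Parke-Taylor factors $\PT_\pi=1/(\sigma_{\pi_1\pi_2}\cdots\sigma_{\pi_n\pi_1})$ obey the Kleiss-Kuijf relations and span a space $V_n$ of dimension $(n-2)!$. The BCJ relations are
\be
\sum_{m=2}^{n-1}(s_{12}+\dots+s_{1m})\,M(2,\dots,m,1,m+1,\dots,n)=0
\ee
and their permutations. The two sets of relations leave $(n-3)!$ independent amplitudes \cite{BCJ}. The scattering equations
\be\label{se}
\sum_{b\ne a}\frac{s_{ab}}{\sigma_{ab}}=0
\ee
are imposed on the moduli space ${\cal M}_{0,n}$ of $n$ distinct points on the sphere. We fix three points at finite values and let $\Phi$ be the Jacobian matrix of (\ref{se}) in the remaining $n-3$ variables.

We use the following results of Cachazo, He and Yuan \cite{CHY1,CHY2}. For generic four-dimensional momenta (\ref{se}) has $(n-3)!$ solutions $\sigma^r$, all with $\det\Phi\neq0$. The vectors $\PT_\pi(\sigma^r)$ obey the BCJ relations and are orthogonal:
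\be\label{klt}
\sum_{\pi,\pi'}\PT_\pi(\sigma^r)\,{\cal S}[\pi|\pi']\,\PT_{\pi'}(\sigma^{r'})
={\rm const}\cdot\delta_{rr'}\det\Phi(\sigma^r).
\ee
The KLT kernel ${\cal S}$ is polynomial in the $s_{ab}$, and the nonzero constant depends only on the fixed points. These vectors are therefore linearly independent, and every admissible amplitude has a unique expansion (see also \cite{Wz})
\be\label{expand}
M_\pi=\sum_r w_r\,\PT_\pi(\sigma^r),\qquad
w_r\det\Phi(\sigma^r)\propto\sum_{\pi,\pi'}M_\pi\,{\cal S}[\pi|\pi']\,\PT_{\pi'}(\sigma^r).
\ee

The equations (\ref{se}) state that $p(z)=\sum_ap_a\prod_{b\ne a}(z-\sigma_b)$, a polynomial of degree $n-2$, is null for all $z$. In four dimensions it factorizes as $\lambda(z)\lt(z)$, with degrees $k-1$ and $n-k-1$, and
\be\label{curve}
\lambda_a=t_a\lambda(\sigma_a),\qquad \lt_a=\tilde t_a\lt(\sigma_a),\qquad
t_a\tilde t_a=\prod_{b\ne a}\sigma_{ab}^{-1}.
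\ee
For generic momenta exactly the sectors $k=2,\dots,n-2$ occur \cite{CHY1}. The two vectors $\lambda^\alpha\in\mathbb C^n$ and the two vectors $\lt^\da\in\mathbb C^n$ thus lie in the mutually orthogonal planes \cite{Wp,Grass}
\be\label{planes}
C=\{(t_aq(\sigma_a))_a:\ \deg q\le k-1\},\qquad
C^\perp=\{(\tilde t_a\tilde q(\sigma_a))_a:\ \deg\tilde q\le n-k-1\}.
\ee
The planes are unchanged by the $GL(2)$ transformations $\sigma_a\to(g_1\sigma_a+g_2)/(g_3\sigma_a+g_4)$, $t_a\to(g_3\sigma_a+g_4)^{k-1}t_a$. We denote by $y$ the $2n-4$ variables $(\sigma,t)$ modulo $GL(2)$.

Let $Y_k$ be the space of triples $(y,\lambda,\lt)$ with $\lambda\subset C(y)$ and $\lt\subset C^\perp(y)$. It is a vector bundle of rank $2n$ over the space of $y$, so it is smooth and irreducible, of dimension $4n-4$. The solutions in the sector $k$ are the sheets of the map $Y_k\to X$. Since the dimensions are equal, generic momenta give generic points of $Y_k$ on every sheet.

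\section{\it High Spin Amplitudes in All Helicity Sectors}

For a set $N$ of $k$ labels define
\be\label{link}
\Delta_N=\prod_{j\in N}t_j\prod_{\substack{i,j\in N\\ i<j}}\sigma_{ij},\qquad
c_{jl}=\frac{t_l}{t_j}\prod_{i\in N,\ i\ne j}\frac{\sigma_{li}}{\sigma_{ji}}\qquad(j\in N,\ l\notin N).
\ee
The $c_{jl}$ are the link variables \cite{Link}. The conditions (\ref{curve}) are imposed by
\begin{align}
\delta_C&=\int d^{2k}\rho\ \prod_a\delta^2\big(\lambda_a-t_a\lambda(\sigma_a)\big)
\prod_{m=0}^{k-1}\delta^2\Big(\sum_at_a\sigma_a^m\lt_a\Big)\label{d1}\\
&=\Delta_N^{-4}\prod_{l\notin N}\delta^2\Big(\lambda_l-\sum_jc_{jl}\lambda_j\Big)
\prod_{j\in N}\delta^2\Big(\lt_j+\sum_lc_{jl}\lt_l\Big),\label{d2}
\end{align}
where $\lambda(z)=\sum_m\rho_mz^m$. The second line follows from Lagrange interpolation and holds for every $N$.

For a function $F(\sigma,t)$ such that $F/\Delta_N^4$ is $GL(2)$ invariant we set
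\be\label{MF}
\hat M_\pi[F]=\int\frac{\prod_ad\sigma_a\,dt_a/t_a}{{\rm vol}\,GL(2)}\ F\ \PT_\pi\ \delta_C
=\sum_{r\ {\rm in\ sector}\ k}F(y^r)\,\PT_\pi(\sigma^r)\,u_r ,
\ee
with $u_r=\delta^4(P)/J_r$. Here $J$ is the Jacobian of the map $Y_k\to X$, taken without absolute value. It is regular over the smooth part of $X$. If $F$ is rational, so is the sum over the sheets, and it obeys the amplitude relations term by term.

The little group scaling of the particle $a$ sends $t_a\to\tau t_a$ and multiplies (\ref{d1}) by $\tau^{-2}$. The amplitude therefore has helicities $h_a$ precisely when
\be\label{Fform}
F=f(\sigma)\prod_at_a^{2-2h_a}.
\ee
The total degree of $F$ in the $t_a$ must be $4k$, as it is for $\Delta_N^4$. This is the sum rule (\ref{sumrule}). The choice $F=\Delta_N^4$ gives the gluon amplitude with negative helicities in $N$ \cite{RSV,DG}, which fixes the sign and normalization of the measure.

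To describe tensor bosons we choose integers $\nu_{jl}\ge0$ and take
\be\label{Fnu}
F_\nu=\Delta_N^4\prod_{j\in N,\ l\notin N}c_{jl}^{-\nu_{jl}},\qquad
h_j=-1-\tfrac12\sum_l\nu_{jl},\qquad h_l=1+\tfrac12\sum_j\nu_{jl}.
\ee
The amplitude (\ref{main}) has $\nu_{jl}=2s-2$ for each pair $(j^{-s},l^{+s})$ and all other entries zero. We allow general matrices $\nu$ because they arise in collinear limits.

For $k=2$ and $N=\{i,j\}$ there is one solution, and $\lambda_l=c_{il}\lambda_i+c_{jl}\lambda_j$ gives $c_{jl}=\ang{il}/\ang{ij}$ and $c_{il}=\ang{lj}/\ang{ij}$. {\it Thus (\ref{main}) reduces to (\ref{mhv}) in the MHV sector.} For general $F$ the integer $k$ need not count the negative helicities. For example, the amplitude $(+1,-s,+1,s-2)$ of \cite{GS} has $k=2$.

Parity exchanges $\lambda\leftrightarrow\lt$, $t\leftrightarrow\tilde t$ and $N$ with its complement. The measure is preserved up to sign, and the link variables of $C^\perp$ are $-c_{jl}$. By (\ref{d2}), for any function $\chi$ on ${\cal M}_{0,n}$ the conjugate of $M[\chi F_\nu]$ is $\pm M[\chi F_{\nu^T}]$.

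\section{\it General Solution of the Conformal Ward Identities}

We first check that (\ref{MF}) is invariant. Denote the arguments of the delta functions in (\ref{d2}) by $U_l$ and $\tilde U_j$. At fixed $y$ the particles $l\notin N$ contribute $\sum c_{jl}\,\partial_{U_l}\partial_{\tilde U_j}$ to $K$, and the particles $j\in N$ contribute the opposite. Hence $K\delta_C=0$. Integration over $y$ near a single solution gives
\be\label{local}
K\big(\phi(y^r)\,u_r\big)=0
\ee
for every locally holomorphic function $\phi$.\footnote{For real $y,\lambda,\lt$ this is a computation with ordinary distributions. The result is a set of identities, linear in $\phi$ and its derivatives, whose coefficients are rational functions on $Y_k$. Real points are Zariski dense in the irreducible variety $Y_k$, so the identities hold on the complex sheets as well.} {\it Thus all amplitudes (\ref{MF}), and in particular (\ref{main}), are conformally invariant.}

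The converse rests on the following interpolation property.

\medskip
\noindent{\it For generic momenta, an element $\Omega\in V_n$ which vanishes together with its first derivatives at all solutions of the scattering equations is zero.}

\medskip
\noindent There are $(n-2)\cdot(n-3)!=\dim V_n$ conditions, so the claim is that a square matrix is invertible. Since $X$ is irreducible, it is enough to show this at one point with $(n-3)!$ nondegenerate solutions. We use induction on $n$ and the soft limit by which the solutions are counted in \cite{CHY2}.

Put $z=\sigma_n$ and let $\sigma$ stand for the other points. By partial fractions every $\Omega\in V_n$ has the form
\be\label{pf}
\Omega=\sum_{a<n}\frac{\Omega_a(\sigma)}{z-\sigma_a},\qquad\Omega_a\in V_{n-1},\qquad\sum_{a<n}\Omega_a=0.
\ee
Its numerator has degree at most $n-3$ in $z$. For $n=4$ it cannot have a double zero unless it vanishes, which starts the induction.

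For $n\ge5$ take $p_n=\tau q$, with the other momenta analytic in $\tau$ and generic at $\tau=0$. The last scattering equation is
\be
E\equiv\sum_{a<n}\frac{\kappa_a}{z-\sigma_a}=0,\qquad\kappa_a=2q\cdot p_a\ne0,\qquad\sum_{a<n}\kappa_a=0 .
\ee
At $\tau=0$ the other equations give the $(n-1)$-point solutions $\sigma^\beta$. The numerator of $E$ at $\sigma^\beta$ is proportional to $\ang{q\,\lambda_\beta(z)}[q\,\lt_\beta(z)]$. The spinors $\lambda_\beta(z)$ and $\lt_\beta(z)$ vanish nowhere, so for generic $q$ it has $n-3$ simple zeros $z_{\beta m}$, distinct from the $\sigma_a^\beta$. By the implicit function theorem the points $(\sigma^\beta,z_{\beta m})$ extend to $(n-3)!$ nondegenerate solutions, with
\be
\sigma^{\beta m}(\tau)=\sigma^\beta+\tau v^{\beta m}+O(\tau^2),\qquad v^{\beta m}\in\mathbb C^{n-4}.
\ee
By the bound on the degree, a function of $z$ of the form (\ref{pf}) at $\sigma=\sigma^\beta$ which vanishes at all $z_{\beta m}$ is a multiple of $E$. We shall use this three times.

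Suppose that the matrix is singular for all small $\tau$. It then has a null vector $\Omega(\tau)$, analytic in $\tau$, with $\Omega(0)\ne0$. At $\tau=0$ the function $\Omega(z,\sigma^\beta)$ is a multiple of $E$ with double zeros, so $\Omega_a(\sigma^\beta)=0$ for all $a$. The derivatives of $\Omega$ in the unfixed $\sigma$ then reduce to $\sum_a\partial\Omega_a(\sigma^\beta)/(z-\sigma_a^\beta)$, and these too are multiples of $E$. Hence $\kappa_b\Omega_a-\kappa_a\Omega_b$ vanishes with its first derivatives at every $\sigma^\beta$, and it is zero by the induction hypothesis. We conclude that
\be
\Omega(\tau)=E\,\Omega'+\tau\,\Theta,\qquad\Omega'\in V_{n-1},\qquad\Omega'(\sigma^\beta)=0,
\ee
where $E$ keeps its dependence on $\tau$, and $\Theta$ is analytic in $\tau$ and of the form (\ref{pf}).

On the solutions $\Omega=E=0$, and so $\Theta=0$. At $\tau=0$ this gives $\Theta(z,\sigma^\beta)=\theta_\beta E$ with a constant $\theta_\beta$. The condition $\partial_z\Omega=0$ at first order in $\tau$, divided by $\partial_zE\neq0$, now reads
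\be\label{first}
v^{\beta m}\cdot\partial\Omega'(\sigma^\beta)=-\theta_\beta,\qquad m=1,\dots,n-3.
\ee

It remains to see that these $n-3$ vectors are affinely independent. At first order the scattering equations of the $n-4$ unfixed points give
\be
(\Phi_{n-1}v^{\beta m})_a=-\frac{\kappa_a}{\sigma_a^\beta-z_{\beta m}}+(\text{terms independent of }m).
\ee
Suppose that $\sum_m\gamma_mv^{\beta m}=0$ with $\sum_m\gamma_m=0$. Then $\sum_m\gamma_m/(z-z_{\beta m})$ vanishes at $n-4$ points, while its numerator has degree at most $n-5$. So all $\gamma_m=0$. The differences of the $v^{\beta m}$ therefore span $\mathbb C^{n-4}$, and (\ref{first}) gives $\partial\Omega'(\sigma^\beta)=0$. By the induction hypothesis $\Omega'=0$, which contradicts $\Omega(0)\ne0$. The interpolation property is proved.

\medskip
Now let $M_\pi$ be any admissible conformally invariant amplitude. Near a generic point write (\ref{expand}) as
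\be
\hat M_\pi=\sum_r\PT_\pi(\sigma^r)\,F_r\,u_r,\qquad F_r=w_rJ_r .
\ee
The sum runs over all sectors, and the $F_r$ are so far arbitrary functions of the spinors. We extend $y^r$ and $F_r$ holomorphically off $X$ in any way. Since $K$ is of second order, for any function $\phi$
\be\label{leib}
K(\phi Fu)=\phi K(Fu)+FK(\phi u)-\phi FKu+\Gamma(\phi,F)\,u,
\ee
where
\be\label{Gamma}
\Gamma_{\alpha\da}(\phi,F)=\sum_a\Big(\mt_{a\alpha}\frac{\partial F}{\partial\lt_a^\da}
+\mu_{a\da}\frac{\partial F}{\partial\lambda_a^\alpha}\Big),\qquad
\mt_{a\alpha}=\frac{\partial\phi}{\partial\lambda_a^\alpha},\quad
\mu_{a\da}=\frac{\partial\phi}{\partial\lt_a^\da}.
\ee
For $\phi=\PT_\pi(\sigma^r)$ the two middle terms in (\ref{leib}) vanish by (\ref{local}). The Ward identity becomes
\be
\sum_r\Big[\PT_\pi(\sigma^r)\,K(F_ru_r)
+\sum_{a\ {\rm unfixed}}\partial_a\PT_\pi(\sigma^r)\,\Gamma(\sigma_a^r,F_r)\,u_r\Big]=0 .
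\ee
The matrix of this system is the one just shown to be invertible. The equations therefore separate, and for each $r$
\be\label{sep}
K(F_ru_r)=0,\qquad\Gamma(\sigma_a^r,F_r)|_X=0,\qquad\Gamma(P,F_r)|_X=0 .
\ee
The third equation follows from the first and from (\ref{leib}) with $\phi$ a component of $P$, because $Pu_r=0$.

To solve (\ref{sep}), let $\phi$ be one of the $n+1$ functions $\sigma_a^r$, $P^{\alpha\da}$. Their differentials are linearly independent, because the $\sigma_a^r$ are part of a coordinate system on $X$. Each $\phi$ is constant when $\lambda$ varies in $C$ and $\lt$ in $C^\perp$. Hence $\mt_\alpha\in C^\perp$ and $\mu_\da\in C$, and by (\ref{planes}) they are represented by polynomials $\mt_\alpha(z)$ and $\mu_\da(z)$. Little group invariance of $\phi$ says that
\be\label{syz}
\lambda^\alpha(z)\mt_\alpha(z)-\lt^\da(z)\mu_\da(z)=0
\ee
at the $n$ points $\sigma_a$. The left side has degree at most $n-2$, so it vanishes identically.

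At a generic point $\lambda^2(z)$ and $\lt^{\dot2}(z)$ are coprime and of full degree. The map $(\mt_2,\mu_{\dot2})\mapsto\lambda^2\mt_2-\lt^{\dot2}\mu_{\dot2}$ then has an $n$-dimensional domain and a one-dimensional kernel, so it reaches all polynomials of degree at most $n-2$. This has two consequences. First, the solutions of (\ref{syz}) form a space of dimension $2n-(n-1)=n+1$, which is therefore spanned by our differentials. By (\ref{sep}) the expression (\ref{Gamma}) vanishes for every solution of (\ref{syz}). Second, $\mt_1\in C^\perp$ and $\mu_{\dot1}\in C$ can be chosen freely in such a solution.

The equation $\Gamma_{1\dot1}=0$ now states that $F_r$ is unchanged when $\lambda^1$ varies in $C$ and $\lt^{\dot1}$ in $C^\perp$. In the same way $\Gamma_{2\dot2}=0$ gives this for $\lambda^2$ and $\lt^{\dot2}$. So $F_r$ depends only on $y^r$.

By (\ref{expand}) the $F_r$ of one sector are the values of a single rational function on $Y_k$, and we have shown that it is a function $F(\sigma,t)$. The uniqueness of (\ref{expand}) implies that each sector separately has helicities $h_a$. Hence $F$ has the form (\ref{Fform}), and it vanishes unless $k$ satisfies (\ref{sumrule}). {\it Thus the integrals (\ref{MF}) exhaust the admissible conformally invariant amplitudes, and (A) is proved.}

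The amplitude relations cannot be dropped from (A). The one-loop all-plus gluon amplitude is rational and conformally invariant \cite{HPZ}, but it has $\sum h_a=n$.

\section{\it Absence of Spurious Poles}

Let $X^\circ$ be the smooth open part of $X$ on which all $s_S\ne0$. We first assume that $f$ is regular for distinct $\sigma_a$ and show that $M_\pi[F]$ is regular on $X^\circ$.

Suppose that the spinors converge while a solution approaches the boundary of ${\cal M}_{0,n}$. For each node of the limiting curve there is a frame in which the points of a set $S$, $2\le|S|\le n-2$, tend to zero and the others have finite nonzero limits. Multiplying (\ref{se}) by $\sigma_a$ and summing over $S$ gives, as in \cite{CHY2},
\be\label{cluster}
s_S=-\sum_{a\in S,\ b\notin S}\frac{\sigma_a\,s_{ab}}{\sigma_{ab}}\ \longrightarrow\ 0 .
\ee
Over a compact subset of $X^\circ$ the solutions therefore stay in a compact subset of ${\cal M}_{0,n}$. Normalize the coefficients of $\lambda(z)$ to unit length. Since $p(\sigma_a)\ne0$, the $t_a$ stay away from zero and infinity. So $Y_k\to X$ is a proper map over $X^\circ$.

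The product of $M_\pi[F]$ with the volume form of $X$ is the sum over the sheets of a holomorphic top form on $Y_k$. By properness it is locally square integrable on $X^\circ$, which a top form with a pole is not. Hence there are no spurious poles.

Conversely, let $M_\pi[F]$ be regular on $X^\circ$. By (\ref{expand}), $F=wJ$ is regular at every point of $Y_k$ at which all $s_S$ and $\det\Phi$ are nonzero. It suffices to find such a point for any given distinct $\sigma_a$. These quantities are polynomials in the coefficients of $\lambda(z)$ and $\lt(z)$, so we may check separately that none of them vanishes identically.

For $s_S$ select two particles in $S$ and two outside. Take $\lambda(z)$ and $\lt(z)$ equal to $(1,z)$ times scalar polynomials of degrees $k-2$ and $n-k-2$, whose zeros are the other $n-4$ points. Only the four selected momenta are nonzero, and $s_S\neq0$.

For $\det\Phi$ we use induction. At $n=4$ the equation (\ref{se}) is linear in the unfixed point after clearing denominators, so its root is simple. For $n\ge5$ we may assume by parity that $k\le n-3$. Take generic polynomials $\lambda(z),\lt_0(z)$ for the first $n-1$ points and put $\lt(z)=(z-\sigma_n)\lt_0(z)+\tau\tilde\eta$. Then $p_n=O(\tau)$, and
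\be
\det\Phi_n=\tau\det\Phi_{n-1}\,E'(\sigma_n)+O(\tau^2),\qquad
E(z)\propto\frac{\ang{\lambda(\sigma_n)\lambda(z)}\,[\tilde\eta\,\lt_0(z)]}{\prod_{a<n}(z-\sigma_a)} .
\ee
For generic choices the zero of $E$ at $\sigma_n$ is simple, so $\det\Phi_n\ne0$ at small $\tau\neq 0$.

Thus $f$ is regular for distinct points. Its $GL(2)$ weights are those of the monomials
\be\label{mono}
\prod_{a<b}\sigma_{ab}^{e_{ab}},\qquad e_{ab}=e_{ba}\in\mathbb Z,\qquad\sum_{b\ne a}e_{ab}=(k-1)(2-2h_a).
\ee
Such monomials exist because the weights are integers with the even sum $4k(k-1)$. The ratio of $f$ to one of them is a regular function on ${\cal M}_{0,n}$, that is, a polynomial in cross-ratios. {\it Thus the admissible conformally invariant amplitudes without spurious poles are spanned by the monomials (\ref{mono}), and (B) is proved.} The function $F_\nu$ is of this form.

\section{\it Collinear Behavior, Splitting Functions and Uniqueness}

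Let $n\ge5$ and let $F$ be as in (B). For a given pair $a,b$ write $F=\sigma_{ab}^{\,e}F_0$, where $F_0$ is finite and not identically zero at $\sigma_a=\sigma_b$. At a generic complex point with $\ang{ab}=0$ we have $[ab]\ne0$, and no other channel has a vanishing invariant. The pair merges into a state $I$ with
\be
\lambda_a=\xi_a\lambda_I,\quad\lambda_b=\xi_b\lambda_I,\quad\lt_I=\xi_a\lt_a+\xi_b\lt_b,
\qquad\xi_a^2=x,\quad\xi_b^2=1-x .
\ee

By (\ref{cluster}) a solution can degenerate only through $\sigma_a,\sigma_b\to\sigma_I$. Then $p(z)$ tends to $(z-\sigma_I)$ times the polynomial of an $(n-1)$-point solution $\beta$. The factor $z-\sigma_I$ must belong to $\lt(z)$, since otherwise (\ref{curve}) would give $[ab]=0$. Hence $\beta$ lies in the sector $k$, which requires $k\le n-3$, and $t_a=\xi_at_I$, $t_b=\xi_bt_I$. Near this limit
\be
\ang{ab}\simeq t_at_bW\sigma_{ab},\qquad W=\ang{\lambda'(\sigma_I)\lambda(\sigma_I)}\ne0 .
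\ee

Integrating the delta function of the particle $a$ in (\ref{d1}) over $d\sigma_a\,dt_a/t_a$ gives $1/(t_a^2W)$. At $\sigma_{ab}=0$ the remaining delta functions are those of the $(n-1)$-point integral, multiplied by $\xi_b^{-2}$. The Jacobian is thus nonzero, and each $\beta$ in the sector $k$ is the limit of exactly one solution. The solutions which do not degenerate add up to a regular function, by the argument of the previous section. For $e\le0$ we find
\be\label{coll}
M(\dots,a,b,\dots)\simeq\frac{\ang{ab}^{e-1}}{\xi_a\xi_b}
\sum_\beta\frac{F_0}{(t_at_bW)^eJ_\beta}\ \PT(\dots,I,\dots).
\ee
Orderings in which $a$ and $b$ are not adjacent are less singular by one power. The coefficients in the sum are nonzero and the vectors $\PT(\sigma^\beta)$ are linearly independent, so the sum is nonzero for some ordering. {\it Thus for $k\le n-3$ and $e\le0$ the highest order of the pole in $\ang{ab}$ is exactly $1-e$. In all other cases there is no pole.}

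For $e=0$ equations (\ref{Fform}) and (\ref{coll}) give
\be\label{split}
M_n(\dots,a^{h_a},b^{h_b},\dots)\simeq
\frac{x^{\frac12-h_a}(1-x)^{\frac12-h_b}}{\ang{ab}}\ M_{n-1}(\dots,I^{h_a+h_b-1},\dots).
\ee
The helicities $(+s,-s)$, $(+1,-s)$ and $(+s,+1)$ give the splitting amplitudes extracted in \cite{AS} from the five-point MHV amplitude, and the general expression agrees with \cite{KS}. Here they are obtained in every sector.

From (\ref{link}) and (\ref{Fnu}) the exponents of $F_\nu$, for $j,j'\in N$ and $l,l'\notin N$, are
\be
e_{ll'}=0,\qquad e_{jl}=-\sum_{j'\ne j}\nu_{j'l},\qquad e_{jj'}=-2h_j-2h_{j'}>0 .
\ee
Whenever $e=0$, the lower amplitude in (\ref{split}) is again of the form (\ref{Fnu}). For a pair $(l,l')$ the two columns of $\nu$ are added, and for a pair $(j,l)$ the column $l$ is deleted. Using parity for the square brackets, we find that the orders of the poles of $M[F_\nu]$ are at most
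\be\label{bounds}
1\ \ \text{in }\ang{ll'}\text{ and }[jj'],\qquad
1+\sum_{j'\ne j}\nu_{j'l}\ \ \text{in }\ang{jl},\qquad
1+\sum_{l'\ne l}\nu_{jl'}\ \ \text{in }[jl].
\ee
For tensor pairs all these poles are simple, except between a boson of spin $s$ and a particle with the opposite sign of helicity which is not its partner. There the order is $2s-1$, as in (\ref{mhv}) and its conjugate.

Consider now any admissible conformally invariant amplitude with the helicities (\ref{Fnu}) which has no spurious poles and obeys (\ref{bounds}). By (A) and (B) it equals $M[\chi F_\nu]$ with $\chi$ regular on ${\cal M}_{0,n}$. As a rational function on $(\mathbb{CP}^1)^n$, $\chi$ can have poles only on the diagonals $\sigma_a=\sigma_b$.

If $k\le n-3$, a pole of $\chi$ at $\sigma_l=\sigma_{l'}$ or $\sigma_j=\sigma_l$ would lower $e$ and violate (\ref{bounds}). If $k\ge3$, the conjugate argument excludes poles at $\sigma_j=\sigma_{j'}$ and $\sigma_j=\sigma_l$. For $3\le k\le n-3$ no pole is left, and $\chi$ is constant. For $k=2$ only the diagonal $\sigma_j=\sigma_{j'}$ is left. Then $\chi$ has no pole in any $\sigma_l$ and does not depend on them, and a M\"obius invariant function of two points is constant. The case $k=n-2$ is conjugate. {\it Thus the amplitude is a constant multiple of $M[F_\nu]$, and (C) is proved.}

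The case $\nu=0$ provides a check. Gluon tree amplitudes satisfy all the assumptions, so (C) derives the RSV formula for them up to normalization. That formula was not used in the proof.

\section{\it Multi-Particle Poles}

Divide the particles into sets $L$ and $R$, each with at least three elements, and let $s_R\to0$ at otherwise generic momenta. The degenerating solutions $r$ correspond one to one to pairs $(\beta,\gamma)$ of solutions for $L\cup\{I\}$ and $R\cup\{-I\}$. On them $\sigma_a-\sigma_I=\epsilon z_a$ for $a\in R$, with $\epsilon\to0$ and finite distinct $z_a$ \cite{CHY2}. The other solutions again add up to a regular function.

Let $k_L$ and $k_R$ be the sectors of $\beta$ and $\gamma$. A generic component of $\lambda(z)$ has $k_L-1$ zeros away from $\sigma_I$ and $k_R-1$ zeros at a distance of order $\epsilon$. Together with the corresponding zeros of $\lt(z)$ these account for all $n-2$ zeros. Therefore $k_L+k_R=k+1$, and
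\be\label{tscal}
t_a\to t_a^L\,\sigma_{aI}^{\,1-k_R}\quad(a\in L),\qquad t_a\sim\epsilon^{1-k_R}\quad(a\in R).
\ee

Gluon amplitudes factorize solution by solution, as noted in \cite{CHY3}. Indeed, $\epsilon^{|R|-1}\PT_\pi$ tends to $\PT_L(\sigma^\beta)\PT_R(\sigma^\gamma)$ if $R$ is consecutive in $\pi$, and to zero otherwise. The limiting vectors are linearly independent, so the factorization of the full gluon amplitudes implies
\be\label{wfac}
s_R\,\epsilon^{1-|R|}\,w_r^{YM}\ \longrightarrow\ \sum_{h=\pm1}w_\beta^{YM}(I^h)\,w_\gamma^{YM}(-I^{-h}).
\ee

The weights of the tensor amplitude are $w_r^{YM}\prod c_{jl}^{-\nu_{jl}}$. For $j,l\in L$ equation (\ref{tscal}) gives the finite nonzero limit
\be\label{clim}
c_{jl}\to\frac{t_l^L}{t_j^L}\Big(\frac{\sigma_{lI}}{\sigma_{jI}}\Big)^{k_L-|N\cap L|}
\prod_{i\in N\cap L,\ i\ne j}\frac{\sigma_{li}}{\sigma_{ji}} .
\ee
The term $h=+1$ in (\ref{wfac}) is nonzero only if $k_L-|N\cap L|=0$, and the term $h=-1$ only if this number is 1. In both cases (\ref{clim}) is the link variable of the left amplitude. The same holds on the right. {\it Thus in a channel which separates no tensor pair the amplitude (\ref{main}) has at most a simple pole, and for consecutive $R$}
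\be
M_n\simeq\sum_{h=\pm1}M(L,I^h)\,\frac1{s_R}\,M(-I^{-h},R),
\ee
{\it with both factors given by (\ref{main}).}

For a single pair we can also bound the pole in a channel which separates it, say $j\in R$ and $l\in L$. By (\ref{tscal}), for any set $A$ of $k$ labels $\Delta_A\sim\epsilon^{d_A(d_A-1)/2}$ with $d_A=k_R-|A\cap R|$, up to a power of $\epsilon$ independent of $A$. We have $F_\nu=\Delta_N^{2+2s}\Delta_{N'}^{2-2s}$, where $N'$ is $N$ with $j$ replaced by $l$, so that $d_{N'}=d_N+1$. Compare with a gluon amplitude whose negative helicity set $A$ has $d_A=0$. Then
\be
F_\nu/\Delta_A^4\sim\epsilon^{-2d_N(s-d_N)} .
\ee
By (\ref{wfac}) the gluon contribution is $O(1/s_R)$, and by (\ref{cluster}) $s_R=O(\epsilon)$. {\it The order of the pole is therefore at most $1+\lfloor s^2/2\rfloor$ for integer $s$, independently of $n$ and $k$.}

Poles of higher order are already present in (\ref{mhv}). They are in line with the known obstructions to coupling massless higher spins locally to Yang-Mills fields \cite{nogo}, and our results do not remove these obstructions. They show that conformal symmetry and the amplitude relations determine a unique extension of (\ref{mhv}) to all helicity sectors, with no spurious poles and no stronger collinear poles. Whether the Feynman rules of \cite{Sav} generate this extension remains open.

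\end{document}
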